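\documentclass[10pt, twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\Gm{\mathbb{G}_m}
\def\Fbar{\overline{\F}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bE{\mathbf{E}}
\def\bH{\mathbf{H}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
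\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dlog}{dlog}

\subjclass[2020]{14C25, 14G12, 14G17, 14J28}
\keywords{Index, zero-cycles, Hasse principle, Enriques surfaces, positive characteristic}
\title{$\O$-acyclic varieties of large index over $\Fbar_p(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n\geq 1$, we construct an $\O$-acyclic smooth projective variety over $\F_p(t)$ whose index over $\Fbar_p(t)$ is divisible by $p^n$. We also construct an Enriques surface of index two over $\Fbar_2(t)$. This answers a question raised by Ottem and Suzuki in the negative. The examples have points over all completions of $\Fbar_p(t)$. Their index is forced by a wildly ramified reciprocity law, whereas in characteristic zero a theorem of Wittenberg rules out any reciprocity obstruction.
\end{abstract}
\maketitle

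\section{Introduction}

A smooth projective geometrically connected variety $Y$ is {\it $\O$-acyclic} if $H^i(Y,\O_Y)$ vanishes for $i>0$. Serre asked whether this condition guarantees a rational point when the ground field is the function field of a complex curve \cite{CS}. Rationally connected varieties over such fields do have points \cite{GHS}, but Enriques surfaces need not \cite{GHMS,L,St}. Esnault (see \cite{St}) and Colliot-Th\'el\`ene and Voisin \cite{CTV} then asked about the {\it index} $I(Y)$, the greatest common divisor of the degrees of the closed points of $Y$. Ottem and Suzuki \cite{OS} settled this version too, by finding Enriques surfaces of even index over $\C(t)$ and $\overline{\Q}(t)$.

Their proof specializes the field of constants, which cannot be done when that field is $\Fbar_p$. They raised the remaining case in \cite[Remark 1.4]{OS}:

\begin{question}\label{question}
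Let $C$ be a curve over $\Fbar_p$. Is the index of every $\O$-acyclic variety over $\Fbar_p(C)$ equal to one?
\end{question}

There is evidence for a positive answer. Over $\C$, Wittenberg \cite[Theorem A.1]{OS} proved that the reciprocity obstruction of Colliot-Th\'el\`ene and Gille \cite{CTG} never excludes a $0$-cycle of degree one on an $\O$-acyclic variety. A complex counterexample must therefore come from a non-algebraic integral cohomology class. Over $\Fbar_p$ and away from $p$, the Tate conjecture for surfaces excludes this phenomenon for $1$-cycles, by a theorem of Schoen \cite{Sch} (see also \cite{CTS,SS}). Assuming that conjecture, Ottem and Suzuki showed that $I(Y)$ is a power of $p$ if $Y$ has a smooth projective model over $C$ with $b_2=\rho$. Under the same assumption, they showed that a family of $\O$-acyclic varieties over $\overline{\Q}$ has index one modulo all large primes \cite[Proposition 4.4, Corollary 4.6]{OS}.

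We prove, unconditionally, that the answer to Question \ref{question} is negative in every characteristic, and that the index is unbounded.

\begin{thm}[=Theorem \ref{main}, Corollary \ref{primefield}]\label{T1}
Let $p$ be a prime and let $n\geq 1$.
\begin{enumerate}
\item There is an $\O$-acyclic variety $Y$ over $\F_p(t)$ such that, for every algebraically closed field $k$ of characteristic $p$, the variety $Y$ has a point over every completion of $k(t)$ at a point of $\P^1_k$, while $I(Y_{k(t)})$ is divisible by $p^n$.
\item There is an Enriques surface over $\Fbar_2(t)$ which has a point over every completion and has index $2$.
\end{enumerate}
\end{thm}

\begin{cor}[=Corollary \ref{exact}]
Every power of $p$ is the index of an $\O$-acyclic variety over the function field of some curve over $\Fbar_p$.
\end{cor}

\begin{rem}
By Riemann--Roch, the index of an $\O$-acyclic variety is bounded in terms of its dimension, so the dimension must grow with $n$. We do not try to minimize it. We prove nothing new about the part of the index prime to $p$.
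\end{rem}

The reason for the large index is different from the one in characteristic zero. Put $q=p^n$ and $K=\Fbar_p(t)$. Our varieties carry a $\mu_q$-torsor, so a $0$-cycle $z$ has an evaluation $\ev(z)\in K^*/K^{*q}$, and similarly over each completion $K_c$. Over $\C(t)$, Wittenberg's theorem provides local $0$-cycles of degree one whose evaluations come from a global class. This fails in characteristic $p$.

\begin{thm}[=Theorems \ref{main}, \ref{BM}]\label{T2}
There are an $\O$-acyclic variety $Y$ over $K$, with points over all completions, and a $\mu_q$-torsor over $Y$ with the following property. If the evaluations of a family of local $0$-cycles of degree $e$ come from one element of $K^*$, then $q$ divides $e$. Moreover, for every sufficiently large finite field $\F\subset\Fbar_p$, there is a Brauer--Manin obstruction over $\F(t)$ to $0$-cycles on $Y$ of any degree not divisible by $q$.
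\end{thm}

Here is the idea. Modulo $q$-th powers, the zeros and poles of $\ev(z)$ lie in a fixed finite set, over which the torsor degenerates. At $t=0$ we let $\mu_q$ specialize to a unipotent group scheme, and after a twist this forces a congruence
\[
\ev(z)\equiv(1+\lambda t)^{-\deg z} \mod t^q.
\]
In characteristic $p$ this is a real constraint, because a $q$-th power with constant term $1$ is congruent to $1$ modulo $t^q$. If $q\nmid\deg z$, the two conditions are incompatible for a Zariski open set of parameters, and such a set has points over $\Fbar_p$.

Several ingredients come from earlier work. The varieties are quotients of complete intersections, as in the construction of Godeaux and Serre. Infinitesimal and degenerating group schemes were used in this way by Bombieri--Mumford \cite{BoM} and Raynaud \cite{R}. Our degeneration uses the spaces of extensions of bundles on an elliptic curve studied by Feigin and Odesskii \cite{FO}, and its equations are modelled on the Casimir polynomials of their Poisson brackets. The use of a full symmetric monodromy group follows \cite{OS}. For the role of differential forms and of torsion in the Picard scheme in the $p$-primary Brauer--Manin obstruction, see Valloni \cite{V} and Lazda--Skorobogatov \cite{LS}.

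Section \ref{families} constructs the varieties and studies the locus where their torsors degenerate. Section \ref{degeneration} produces the fiber at $t=0$. The main theorem is proved in Section \ref{proof}. Section \ref{otherfields} deals with other ground fields, and Section \ref{brauer} with the Brauer--Manin obstruction.

\medskip
\noindent{\bf Notation.} From now on $k=\Fbar_p$, $q=p^n$ with $n\geq1$, $m=q/p$ and $G=\mu_q$. The character group of $G$ is $\Gamma=\Z/q$; its elements are called {\it weights}. We write $\Gamma'\subset\Gamma$ for the subgroup of multiples of $p$. Projective spaces parametrize lines. Stabilizers are taken in the sense of group schemes.

Let $Z\to Y$ be a $G$-torsor over a variety over a field $F$. If $y$ is a point of $Y$ with values in a field $L$, its {\it class} $[y]\in L^*/L^{*q}$ is the class of $h^q$, where $h$ is a non-zero function of weight $1$ on the fiber $Z_y$. For a $0$-cycle $z=\sum n_yy$ we put
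\[
\ev(z)=\prod N_{F(y)/F}[y]^{n_y}\in F^*/F^{*q}.
\]
This is compatible with passing from a function field $F$ to a completion.

\section{Families of $\O$-acyclic varieties}\label{families}

We use the following notation.
\begin{itemize}[leftmargin=*]
\item We take $r=q^2$; if $q=2$, we also allow $r=2$. We put $d=r(q-m)$. In all cases $r\geq q\geq 2n$, and $d\geq 2$ is even.
\item $G$ acts on $\P^1$ with coordinates $u,v$ of weights $0,1$. It acts on $P=\P^{rq-1}$ with coordinates $x_{a,i}$ of weight $a$, where $a\in\Gamma$ and $1\leq i\leq r$. We put $w=v/u$.
\item $S_b$ is the space of forms on $P$ of degree $p$ and weight $b$, and $S$ is the space of forms on $\P^1\times P$ of bidegree $(q,p)$ and weight $0$.
\item $\bB=\prod_{b\in\Gamma'}S_b^{\,r}$ is an affine space of systems of $rm$ equations. Singling out the first equation of weight $0$, we write $\bB=S_0\times\bB'$, and we put $\bA=S\times\bB'$.
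\end{itemize}

A point $s=(\Phi,f')$ of $\bA$ defines a $G$-stable subscheme
\[
Z_s\subset\P^1\times P.
\]
It is non-empty, and all its components have dimension at least $d$. Writing $\Phi=\sum_{i=0}^q u^{q-i}v^iF_i$, we get surjective linear maps $\rho_0,\rho_\infty\colon\bA\to\bB$, given by $\rho_0(s)=(F_0,f')$ and $\rho_\infty(s)=(F_q,f')$. They describe the fibers of $Z_s$ over $w=0$ and $w=\infty$.

The {\it support} of $x\in P$ is the set of weights of its non-zero coordinates. A non-empty subset of $\Gamma$ is {\it special} if it lies in one class modulo $p$, and $x$ is special if its support is. A point $(w,x)$ has a non-trivial stabilizer if and only if $w\in\{0,\infty\}$ and $x$ is special. The complement of these points has a smooth quotient by $G$, on which forms of pure weight are sections of line bundles.

We call a point of $Z_s$ {\it good} if its stabilizer is trivial and the $rm$ equations have independent differentials at its image in this quotient. We call $s$ {\it good} if all geometric points of $Z_s$ are good; this is an open condition on $s$. For good $s$, the quotient $Y_s=Z_s/G$ is smooth and projective of dimension $d$, and $Z_s\to Y_s$ is a $G$-torsor.

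\begin{prop}\label{basic}\leavevmode
\begin{enumerate}
\item A general $s\in\bA$ is good.
\item The $s$ for which $Z_s$ has no good point lie in a closed subset of codimension at least $2$.
\item If $s$ is good, then $Y_s$ is $\O$-acyclic and has a $0$-cycle of degree $p^{rm}/q$. If $q=r=2$, it is an Enriques surface.
\end{enumerate}
\end{prop}

Our linear systems have base points and we are in characteristic $p$, so we replace Bertini's theorem by a dimension count. For a non-empty $A\subset\Gamma$, let $A^{(j)}$ be the set of sums of $j$ elements of $A$, with repetitions allowed. Given also a non-empty $J\subset\Gamma'$, we put
\[
B=B(A)=A^{(p)}\cap\Gamma',\qquad C=J-A^{(p-1)}.
\]
Thus $B$ is the set of $b\in\Gamma'$ for which $S_b$ does not vanish at a point with support $A$.

\begin{lem}\label{sumsets}\leavevmode
\begin{enumerate}
\item We have $|A|\leq p|B|$. If $A$ is special, then $|A|\leq|B|$, with equality exactly when $A$ is a coset of a subgroup of $\Gamma'$.
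\item We have $|A|+|J|\leq|B|+|C|$. If equality holds, then $A$ is a coset of a subgroup of $\Gamma$, and either $B\subset J$ or $B\cap J=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For non-empty $X,X'\subset\Gamma$ we have $|X+X'|\geq|X|$, with equality exactly when $X$ is stable under the subgroup generated by $X'-X'$. Let $A_i$ and $C_i$ be the parts of $A$ and $C$ in the class $i$ modulo $p$. Since $A_i^{(p)}\subset B$, this gives (1).

If $A$ is special, (2) follows from $|B|\geq|A|$ and $|C|\geq|J|$. In case of equality, $A$ and $B$ are cosets of a subgroup $H$, and $J$ is a union of cosets of $H$.

If $A$ is not special, then $A^{(p-1)}$ meets every class modulo $p$, so $|C_i|\geq|J|$ for all $i$. Also $C_i\supset J-A_i^{(p-1)}$, so $|C_i|\geq|A_i|$. For each $j$ we obtain
\[
|B|+|C_j|+\sum_{i\neq j}|C_i|\geq|A_j|+|J|+\sum_{i\neq j}|A_i|.
\]
If equality holds, then $|B|=|A_j|=|C_j|=|J|$ for all $j$. So $B$ and all the $A_j$ are cosets of one subgroup $H\subset\Gamma'$. For $a_0\in A_0$ and $a_1\in A_1$, the element $pa_1-pa_0$ lies in $H$ and generates $\Gamma'$. Hence $A=\Gamma$ and $B=J=\Gamma'$.
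\end{proof}

Let $M=(\Gm\times P)/G$, where $\Gm\subset\P^1$ is given by $uv\neq0$. Fix a geometric point $z$ of $M$ with support $A$. Let $U_b\subset T_z^*M$ be the space of differentials of the forms in $S_b$ vanishing at $z$, and put $U_J=\sum_{b\in J}U_b$. Define $U\subset T_z^*M$ in the same way from $S$. For $X\subset\Gamma$, put $\epsilon(X)=1$ if $0\in X$ and $\epsilon(X)=0$ otherwise.

\begin{lem}\label{differentials}\leavevmode
\begin{enumerate}
\item We have $\dim U_J\geq r|C|-|C\cap A|$.
\item If $A$ is a coset of a subgroup $H\subset\Gamma$ and $B\subset J$, then $\dim U_J\geq r|C|-1$.
\item We have $\dim U\geq rq-1+\epsilon(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Change coordinates within each weight, so that for each $a\in A$ one coordinate $y_a$ takes the value $1$, and all other coordinates vanish at $z$. A neighborhood of $z$ in $M$ is then the product of a torus and an affine space. The character lattice $X$ of the torus consists of the Laurent monomials in $w$ and the $y_a$ which have weight $0$ and have degree $0$ in the $y_a$. Coordinates on the affine space are obtained by dividing each vanishing coordinate $\xi$ by a suitable monomial in $w$ and the $y_a$. So a basis of $T_z^*M$ is given by the $d\xi$ and the logarithmic differentials of a basis of $X$.

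If $\xi$ has weight in $C$, then its product with a suitable monomial of degree $p-1$ in the $y_a$ has weight in $J$. Hence $d\xi\in U_J$, which proves (1).

For (2), let $\delta$ generate $H$. For $a\in A$, the binomial
\begin{equation}\label{binomial}
y_a^{p-2}(y_{a-\delta}y_{a+\delta}-y_a^2)
\end{equation}
has weight $pa\in J$ and differential $\dlog\chi_a$, where $\chi_a=y_{a-\delta}y_{a+\delta}/y_a^2$. Modulo the $\chi_a$, the ratios $y_{a+\delta}/y_a$ are all equal, and their $|H|$-th power is trivial. Therefore the $\chi_a$ generate the lattice $\Lambda\subset X$ of monomials not involving $w$. This lattice is saturated of rank $|A|-1$. So we gain $|A|-1$ dimensions over (1), which proves (2).

For (3), note that every monomial of degree $p$ on $P$ lies in $S$ after multiplication by some $u^{q-i}v^i$. Thus $U$ contains all the $d\xi$. Fix $a_0\in A$. Combining the elements of $S$ obtained from $y_ay_{a_0}^{p-1}$ and $y_{a_0}^p$, we see that $U$ contains $\dlog(w^{e_a}y_a/y_{a_0})$ for suitable integers $e_a$. For $a\neq a_0$, these characters form a basis of $X$ together with $w^q$. If $0\in B$, a monomial of weight $0$ in the $y_a$ can be multiplied by both $u^q$ and $v^q$, and then $U$ also contains $\dlog(w^q)$.
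\end{proof}

For forms on $P$, independence of the differentials at the image of $(w,x)$ in $M$ does not depend on $w\in\Gm$. When it holds at a common zero $x$, we say that the forms are {\it transverse} at $x$.

\begin{lem}\label{count}
Let $\bE$ be $\bB$ or $\bB'$. The pairs $(f,x)\in\bE\times P$ such that $f$ vanishes at $x$ and is not transverse there form a set of dimension less than $\dim\bE$.
\end{lem}

\begin{proof}
Put $e=0$ for $\bB$ and $e=1$ for $\bB'$. Fix the support $A$ of $x$, and the set $J$ of weights of the equations occurring in a linear relation between the differentials. The point depends on $r|A|-1$ parameters, and the relation on $r|J|-1-e\epsilon(J)$ parameters. Together they impose $r|B|-e\epsilon(B)+\dim U_J$ linear conditions on $f$. So we must show that
\[
r(|A|+|J|-|B|)-2+e(\epsilon(B)-\epsilon(J))-\dim U_J<0.
\]
If the inequality of Lemma \ref{sumsets}(2) is strict, the left side is at most $-r-1+q<0$ by Lemma \ref{differentials}(1). Otherwise $A$ is a coset, and there are two cases. If $B\subset J$, then $\epsilon(B)\leq\epsilon(J)$ and $\dim U_J\geq r|C|-1$. If $B\cap J=\emptyset$, then $C\cap A=\emptyset$ and $\dim U_J\geq r|C|$. In both cases the left side is at most $-1$.
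\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
We claim that the triples $(s,w,x)$ such that $(w,x)$ is a point of $Z_s$ which is not good form a set of dimension less than $\dim\bA$. This implies (1), and it implies (2) because $\dim Z_s\geq d\geq2$.

Suppose first that $w\in\{0,\infty\}$. A special point $x$ with support $A$ depends on $r|A|-1$ parameters and imposes $r|B|\geq r|A|$ conditions. If $x$ is not special, the projection from $M$ to $P/G$ is a $\Gm$-torsor near $x$. So transversality of $\rho_w(s)$ at $x$ implies that $(w,x)$ is good, and Lemma \ref{count} applies.

Now let $w\in\Gm$, and consider a relation between the differentials. If it does not involve $\Phi$, we apply Lemma \ref{count} to $\bB'$; the extra parameter $w$ is compensated by the condition $\Phi(w,x)=0$. If it involves $\Phi$, the point and the relation depend on $r|A|+rm-1$ parameters. They impose $r|B|-\epsilon(B)$ conditions on $f'$, and then $1+\dim U\geq rq+\epsilon(B)$ conditions on $\Phi$. The difference is at most
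\[
r(|A|-|B|-(q-m))-1,
\]
which is negative since $|A|-|B|\leq(1-1/p)|A|\leq q-m$. This proves the claim.

For (3), consider the Koszul resolution of $\O_{Z_s}$. Its terms are acyclic, except for $\O$ and the last term $\O(-q,-rq)$. So $H^0(Z_s,\O)$ is the ground field, and the only other cohomology group is
\[
H^d(Z_s,\O)\cong H^{rq}(\P^1\times P,\O(-q,-rq)).
\]
It has a basis given by the classes $u^{j-q}v^{-j}\prod x_{a,i}^{-1}$ for $0<j<q$. Taking the weights of the equations into account, such a class has weight
\[
-j-r\sum_{a\in\Gamma}a+r\sum_{b\in\Gamma'}b=-j-q\cdot\frac d2=-j\neq0\quad\text{in }\Gamma.
\]
As $G$ is diagonalizable, $H^i(Y_s,\O)=H^i(Z_s,\O)^G$. Hence $Y_s$ is geometrically connected and $\O$-acyclic.

The bundles $\O(1,0)$ and $\O(0,1)$ descend to $Y_s$. On $Z_s$ we have $\O(1,0)\cdot\O(0,1)^{d-1}=p^{rm}$, which gives the required $0$-cycle. Finally, $\omega_{Z_s}=\O(q-2,0)$. If $q=r=2$, then $Y_s$ is an $\O$-acyclic surface with numerically trivial canonical class, hence an Enriques surface \cite{BoM}.
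\end{proof}

We next study the systems for which the action is not free. For special $A$, let $D_A\subset\bB$ be the closure of the set of systems having a zero with support $A$. It is irreducible, of codimension at least $r(|B|-|A|)+1$. So it can be a hypersurface only if $A$ is a coset of a subgroup of $\Gamma'$. When it is a hypersurface, we denote its irreducible equation by $R_A$.

\begin{lem}\label{degree}
The degree of $R_A$ in the first factor of $\bB=S_0\times\bB'$ is divisible by $q$.
\end{lem}

\begin{proof}
Let $f'$ be a geometric generic point of $\bB'$. For special $A$, its zeros with support $A$ form a set of dimension at most $r(|A|-|B|)-1+\epsilon(B)$. So their number $n_A$ is finite, and it vanishes unless $A$ is a coset with $0\in B$. We first show that $q\mid n_A$.

Let $A$ be such a coset, and let $P_A\cong\P^{r|A|-1}$ be the space of points with support contained in $A$. The equations of $f'$ with weight outside $B$ vanish on $P_A$, and there are $r|A|-1$ others. Let $x\in P_A$ be a common zero, with support $A'$. By Lemma \ref{count}, the system $f'$ is transverse at $x$. A monomial of degree $p$ with exactly one factor of weight outside $A$ has weight outside $B$. Hence the differentials of the equations with weight in $B$ remain independent on $(\Gm\times P_A)/G$, where these equations therefore cut out a smooth curve. This curve contains $(\Gm\times Gx)/G$, so the two agree locally. Thus the zero scheme of $f'$ in $P_A$ coincides near $x$ with the orbit $Gx$, which has length $|A'|$ since $A'$ is a coset. B\'ezout's theorem gives
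\[
\sum_{A'\subset A}|A'|\,n_{A'}=p^{r|A|-1}.
\]
By induction, $p^{r-1}$ divides $|A|\,n_A$. As $|A|$ divides $p^{n-1}$ and $r\geq2n$, we get $q\mid n_A$.

Now suppose that $D_A$ is a hypersurface. The zero set of $R_A(\,\cdot\,,f')$ is the union of the hyperplanes $\{F\in S_0\mid F(x)=0\}$, where $x$ runs through the $n_A$ zeros with support $A$. Since $D_A$ is irreducible, these hyperplanes are conjugate, and so they have the same multiplicity. It remains to see that they are distinct. For this it suffices that the systems in $\bB$ with two zeros $x\neq x'$ of support $A$ have codimension at least $2$.

If $x$ and $x'$ impose independent conditions on $S_b$ for all $b\in B$, there are $2r|A|$ conditions and $2r|A|-2$ parameters, as required. Suppose they impose the same condition on $S_b$ for some $b\in B$. For every $a\in A$ we have $b-a\in A^{(p-1)}$, so there is a form of degree $p-1$ and weight $b-a$ vanishing at neither point. Hence each linear form of weight $a$ vanishing at $x$ also vanishes at $x'$. So $x'$ is obtained from $x$ by rescaling its weight components, and the pair depends on $r|A|+|A|-2$ parameters. The lattice $\Lambda$ in the proof of Lemma \ref{differentials} has index a power of $p$ in the lattice of all monomials of degree $0$ in the $y_a$. Thus one of the binomials \eqref{binomial} separates $x'$ from $x$, and there are at least $r|A|+r$ conditions. As $r\geq|A|$, the codimension is again at least $2$.
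\end{proof}

Represent weights by integers in $[0,q)$. For a form $\varphi$ of weight $b$ and a non-zero scalar $\theta$, put
\[
\theta*\varphi=\zeta^{-b}\varphi(u,\zeta v,\zeta^ax_{a,i}),\qquad\text{where }\zeta^q=\theta.
\]
This multiplies each coefficient of $\varphi$ by an integral power of $\theta$, and so defines an action of $\Gm$ on $\bA$. The scheme $Z_{\theta*s}$ is the twist of $Z_s$ by the $G$-torsor $\zeta^q=\theta$. If $s$ is good, then so is $\theta*s$, we have $Y_{\theta*s}\cong Y_s$, and the class of each point is divided by $\theta$. Therefore
\begin{equation}\label{twist}
\ev_{\theta*s}(z)=\theta^{-\deg z}\ev_s(z).
\end{equation}

Let $\Sigma\subset\bA$ be the closed set of $s$ such that $G$ does not act freely on $Z_s$. Let $R_1,\ldots,R_\nu$ be irreducible equations of its distinct components of codimension one. Each of them has the form $R_A\circ\rho_0$ or $R_A\circ\rho_\infty$.

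\begin{prop}\label{weights}
We have $R_i(\theta*s)=\theta^{\kappa_i}R_i(s)$ for integers $\kappa_i$ divisible by $q$.
\end{prop}

\begin{proof}
Suppose $r=q^2$. The connected group $\GL_r^{\,q}\times\GL_r^{\,m}$ acts on $\bB$, through the variables and the equations of each weight, and it preserves $D_A$. So it acts on $R_A$ by a product of powers of determinants. The system $\rho_0(\theta*s)$ is obtained from $\rho_0(s)$ by scalar matrices whose entries are powers of $\zeta$. Their determinants are powers of $\zeta^r=\theta^q$. For $\rho_\infty$, the first equation is in addition multiplied by $\theta$, and we apply Lemma \ref{degree}.

If $q=r=2$, then $R_A$ is the resultant of the restrictions of two quadrics to the line $P_A$. It has degree $2$ in each of them, and twisting multiplies each restriction by a power of $\theta$.
\end{proof}

\section{A supersingular degeneration}\label{degeneration}

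In this section $O=k[[t]]$ and $K_0=k((t))$. Our aim is the following statement.

\begin{prop}\label{local}
There are $s^0\in\bA(K_0)$ and an integer $N$ such that every $s\in s^0+t^N\bA(O)$ has the following properties.
\begin{enumerate}
\item The system $s$ is good, and $Y_s(K_0)\neq\emptyset$.
\item For every field $k'\supset k$ and every $0$-cycle $z$ on $Y_s$ over $k'((t))$, the class $\ev(z)$ has a representative in $1+t^qk'[[t]]$.
\end{enumerate}
\end{prop}

We use two facts about vector bundles on an elliptic curve over an algebraically closed field. Semistability is preserved under pullback by an isogeny, separable or not \cite{MR}. A semistable bundle of degree $0$ is an iterated extension of line bundles of degree $0$ \cite{A}, so its twist by a general line bundle of degree $0$ has no cohomology.

\begin{lem}\label{model}
There are
\begin{itemize}[leftmargin=*]
\item a finite flat commutative group scheme $\cG$ over $O$, with generic fiber $G_{K_0}$ and unipotent special fiber;
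\item a $\cG$-stable lattice $\cV$ in the representation $K_0^{\,rq}$ underlying $P_{K_0}$;
\item a system $f^0\in\bB(K_0)$, and forms $\varphi_j$ on $\cV$ with coefficients in $O$ which are $K_0$-linear combinations of the members of $f^0$;
\end{itemize}
such that $\cG_k$ acts freely on the subscheme $W\subset\P(\cV)_k$ defined by the $\varphi_j$.
\end{lem}

\begin{proof}
It suffices to treat the analogous statement with $r=1$ and take the direct sum of $r$ copies. Indeed, a subgroup fixing the line spanned by $(x_1,\ldots,x_r)$ fixes the line spanned by each non-zero $x_i$.

Let $E$ be an elliptic curve over $O$ with ordinary generic fiber and supersingular special fiber. Let $\cG$ be the kernel of the $n$-th iterate of Frobenius, and $\cG_1$ the kernel of Frobenius. The special fiber of $\cG$ is unipotent. After replacing $K_0$ by a finite extension, which is again a field of Laurent series over $k$, the generic fiber of $\cG$ is $\mu_q$. In each geometric fiber, every non-trivial subgroup of $\cG$ contains $\cG_1$.

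If $n=1$, let $\cV$ be the module of functions on $\cG$, and put $\varphi(x)=x(e)^p$, where $e$ is the origin. This form is invariant, because elements of the augmentation ideal have $p$-th power zero. The only stable line in $\cV_k$ is the line of constants, on which $\varphi$ does not vanish. So we may take $f^0=\varphi$.

Assume now $n\geq2$. There is a bundle $\cN$ on $E/\cG$ of rank $m-1$ and degree $1$ which is stable on both geometric fibers. Indeed, following \cite{A}, put $\cN_1=\O(e)$, and let $\cN_{j+1}$ be the extension of $\cN_j$ by $\O$ given by a generator of $H^1(\cN_j^\vee)\cong O$. Let $\cF$ be the pullback of $\cN=\cN_{m-1}$ to $E$. It is $\cG$-equivariant and fiberwise semistable, of rank $m-1$ and degree $q$. The module
\[
\cV=\Ext^1(\cF,\O_E)=H^1(E,\cF^\vee)
\]
is free of rank $q$, and its formation commutes with base change. The weight spaces of its generic fiber have the form $H^1(\cN^\vee\otimes L)$ with $L$ a line bundle of degree $0$. So every weight occurs once.

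Let $\cM$ be a line bundle of degree $-p$. Then $\cF\otimes\cM$ is semistable of degree $p$, and an extension $x\in\cV$ gives a boundary map
\[
\partial_x\colon H^0(\cF\otimes\cM)\to H^1(\cM)
\]
between spaces of dimension $p$, depending linearly on $x$. Scalar automorphisms of $\cM$ act trivially on $\det H^1(\cM)\otimes\det H^0(\cF\otimes\cM)^{-1}$. These lines therefore form a $\cG$-equivariant line bundle $\Theta$ on $\Pic^{-p}_{E/O}$. It is the inverse determinant of the cohomology of $(\O\oplus\cF)\otimes\cM$, a bundle of rank $m$ and degree $0$, so it has degree $m$ by Grothendieck--Riemann--Roch. We obtain an equivariant homogeneous polynomial map of degree $p$,
\[
\varphi\colon\cV\to H^0(\Theta)\cong O^m,\qquad x\mapsto\det\partial_x,
\]
whose components will be the $\varphi_j$.

We claim that, in either geometric fiber, $\varphi(x)\neq0$ whenever $x$ spans a $\cG_1$-stable line. Let $\cF_1$ be the pullback of $\cN$ to $E_1=E/\cG_1$. It is semistable of rank $m-1$ and degree $m$. The character by which $\cG_1$ acts on $x$ determines a line bundle $L$ of degree $0$ on $E_1$ with trivial pullback to $E$. Since $H^0(\cF^\vee)=0$, the Hochschild--Serre spectral sequence shows that $x$ is the pullback of a non-split extension
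\[
0\to L\to\cE_1\to\cF_1\to0.
\]
The bundle $\cE_1$ has rank $m$ and degree $m$. A destabilizing subsheaf would have rank $j\leq m-1$ and degree at least $j+1$. Its image in $\cF_1$ would have rank at most $j$ and degree at least $j+1$. Since $\cF_1$ is semistable of slope $m/(m-1)$, this forces $j=m-1$, and the subsheaf maps isomorphically onto $\cF_1$. That would split the extension. So $\cE_1$ is semistable, and its pullback $\cE$ to $E$ is semistable of slope $p$. For general $\cM$ we get $\ker\partial_x=H^0(\cE\otimes\cM)=0$, which proves the claim.

In the special fiber, the claim says that $\cG_k$ acts freely on $W$. It remains to find the weights of the equations in the generic fiber. The group $G$ acts on $\Pic^{-p}$ by translations, with kernel $\mu_p$. After twisting by a character, $\Theta$ thus descends to a line bundle of degree $1$ on the quotient of $\Pic^{-p}$ by $G/\mu_p$. So the weights of $H^0(\Theta)$ run once through a coset of $\Gamma'$. By the claim, some weight component of $\varphi$ is non-zero at a special point, and so has weight in $\Gamma'$. The coset is therefore $\Gamma'$, and the weight components of $\varphi$ form the required system $f^0$.
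\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write $f^0=(F,f')$ and put $s^1=((v^q-u^q)F,f')\in\bA(K_0)$. We first prove that the following holds for $N_1$ large enough.
\begin{quote}
$(*)$ Let $O\subset O_L$ be an extension of complete discrete valuation rings, with $L$ the fraction field of $O_L$. If $s\in s^1+t^{N_1}\bA(O_L)$ is good, then the class of every $y\in Y_s(L)$ has a representative in $1+t^qO_L$.
\end{quote}

Let $T\subset Z_s$ be the torsor over $y$. The map $(u^q:v^q)$ is constant on $T$. Write its value as $(\tau_0:\tau_1)$, where $\tau_0$ and $\tau_1$ generate the unit ideal of $O_L$. If $\tau_1-\tau_0\in t^qO_L$, then $w$ is a function of weight $1$ on $T$ with $w^q=\tau_1/\tau_0\in1+t^qO_L$, and we are done. So assume that $\tau_1-\tau_0$ divides $t^q$.

By Cartier duality, the identification $\cG_{K_0}=\mu_q$ extends to a character $\cG\to\mu_q$, which is trivial modulo $t$ because $\cG_k$ is unipotent. Using this character on the first factor, $\cG$ acts on $\P^1\times\P(\cV)$. Let $\overline T$ be the closure of $T$ in this scheme over $O_L$. It is $\cG$-stable, and finite and flat of degree $q$. Let $Q$ be its ring of functions.

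Represent the two projections of $\overline T$ by unimodular vectors with entries in $Q$. Then $(u^q,v^q)$ is a unit multiple of $(\tau_0,\tau_1)$. The coordinates $x_{a,i}$ lie in $t^{-c}Q$, for a constant $c$ depending only on $\cV$. Since $s$ vanishes on $T$, the members of $s^1$ take values in $t^{N_1-pc}Q$. Hence the members of $f^0$ take values in $t^{N_1-pc-q}Q$. For $N_1$ large, independently of $L$, $s$ and $y$, all the $\varphi_j$ therefore take values in $tQ$.

So the closed fiber of $\overline T$ maps to $\P^1\times W$, where the action is free. By Nakayama's lemma, $\cG\times\overline T\to\overline T\times\overline T$ is a closed immersion, and by comparing degrees it is an isomorphism. Thus $\overline T$ is a $\cG$-torsor. Its functions of weight $1$ form a free $O_L$-module of rank one, whose formation commutes with base change. Modulo $t$ these functions are the constants, so there is a generator $h\in1+tQ$. As we are in characteristic $p$,
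\[
h^q\in O_L\cap(1+t^qQ)=1+t^qO_L.
\]
This proves $(*)$.

The set $s^1+t^{N_1}\bA(O)$ is Zariski dense, so it contains a good system $s^0$. The variety $Y_{s^0}$ has a point over a finite extension $k((t'))$ of $K_0$. We replace $K_0$ by this extension and write $t$ for $t'$. Since the new uniformizer divides the old one, the conclusion of $(*)$ still holds for good systems close to $s^0$. All systems close enough to $s^0$ are good, and by Hensel's lemma they satisfy (1). Assertion (2) follows from $(*)$, because the norm of an element congruent to $1$ modulo $t^q$ is again congruent to $1$ modulo $t^q$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{thm}\label{main}
There is a good $s\in\bA(k(t))$ such that $Y=Y_s$ has the following properties. Let $k'\supset k$ be algebraically closed, let $K=k'(t)$, and let $K_c$ be the completion at $c\in\P^1(k')$.
\begin{enumerate}
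\item We have $Y(K_c)\neq\emptyset$ for all $c$.
\item Let $z_c$ be $0$-cycles on the $Y_{K_c}$. If there is $g\in K^*$ whose class in $K_c^*/K_c^{*q}$ is $\ev(z_c)$ for all $c$, then $q$ divides $\deg z_0$.
\end{enumerate}
In particular, $I(Y_K)$ is a power of $p$ divisible by $q$. For $q=r=2$, the variety $Y_K$ is an Enriques surface of index $2$.
\end{thm}

The last two assertions follow from Proposition \ref{basic}(3) and from (2), applied to a global $0$-cycle.

Let $s^0$ and $N$ be as in Proposition \ref{local}. Since $s^0$ is good, $R_i(s^0)\neq0$ for all $i$. Increasing $N$, we may assume that for every field $k'\supset k$,
\begin{equation}\label{close}
R_i(s)\in R_i(s^0)\,(1+t^qk'[[t]])\qquad\text{for all }s\in s^0+t^N\bA(k'[[t]]).
\end{equation}
Put $\theta=1+\lambda t$, where $\lambda$ is a parameter. Let $\sigma_\lambda$ be the Laurent polynomial obtained from $\theta*s^0$ by dropping the terms of degree at least $N$ in $t$. Let $\bH$ be the affine space of polynomials $h=h_0+h_1t+\cdots+h_5t^5$ with $h_j\in\bA$. We consider the systems
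\[
s=\sigma_\lambda+t^Nh.
\]
As $\theta$ is a unit at $t=0$, we have
\begin{equation}\label{untwist}
\theta^{-1}*s\equiv s^0\mod t^N.
\end{equation}
By Proposition \ref{weights}, $\theta^{\kappa_i}\equiv1$ modulo $t^q$. Together with \eqref{close}, this gives
\begin{equation}\label{constant}
R_i(s)/R_i(s^0)\equiv1\mod t^q.
\end{equation}
In particular, the lowest term of the Laurent polynomial $R_i(s)$ does not depend on $\lambda$ or $h$.

We first take $\lambda$ and $h$ generic. Let $k_1$ be an algebraic closure of $k(\lambda)$, let $\Omega$ be an algebraic closure of $k_1(\bH)$, and let $\Delta_i\subset\Omega^*$ be the set of non-zero roots of $R_i(s)$.

\begin{lem}\label{monodromy}
The non-zero roots of $\prod_iR_i(s)$ are simple. Their Galois group over $k_1(\bH)$ contains every transposition of two elements of the same $\Delta_i$.
\end{lem}

\begin{proof}
We work over $k_1$ and put $R=\prod_iR_i$. The coefficient $h_5$, together with jets of $s$ of total length at most $5$ at distinct points of $\Gm$, can be prescribed arbitrarily; these are independent affine linear conditions on $h$. Since $R$ is reduced, having a multiple root at $c$ is a condition of codimension $2$ on the $1$-jet of $s$ at $c$. This proves the first assertion.

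The variety of triples $(h,c,c')$ with $c\neq c'$ and $R_i(s(c))=R_i(s(c'))=0$ is an affine bundle over an irreducible variety. So the Galois group is doubly transitive on $\Delta_i$, and it suffices to find one transposition supported in $\Delta_i$.

Consider the pairs $(h,c)$ such that $s(c)$ is a smooth point of $\{R=0\}$ lying on $\{R_i=0\}$, and the derivative of $s$ at $c$ is tangent to this hypersurface. They form an irreducible variety. By the independence of jets, a general such pair has three further properties: the root $c$ has multiplicity exactly $2$, all other non-zero roots of $R(s)$ are simple, and $R(h_5)\neq0$. Let $\widehat{\O}$ be the complete local ring of $\bH$ at $h$. By Hensel's lemma, up to a unit and a power of $t$, the universal polynomial $R(s)$ is a product over $\widehat{\O}$ of linear factors and one quadratic factor $Q$. The hypersurface $\{R_i(s(c))=0\}$ in $\bH\times\Gm$ is smooth at $(h,c)$, so its complete local ring $\widehat{\O}[t]/(Q)$ is a domain. Thus $Q$ is irreducible. It is separable by the first assertion, and the automorphism exchanging its roots is the desired transposition.
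\end{proof}

Put $\Delta=\bigcup_i\Delta_i$.

\begin{lem}\label{independence}
Suppose that integers $e$ and $n_c$, for $c\in\Delta$, satisfy
\begin{equation}\label{relation}
\theta^e\prod_{c\in\Delta}(1-t/c)^{n_c}\equiv1\mod t^q.
\end{equation}
Then $q$ divides $e$.
\end{lem}

\begin{proof}
The multiplicative group of power series with constant term $1$, taken modulo $t^q$, has exponent $q$. An element with non-zero coefficient of $t$ has order exactly $q$.

Let $c\neq c'$ lie in the same $\Delta_i$. Apply the transposition $(c\,c')$ to \eqref{relation} and divide. This gives
\[
\left(\frac{1-t/c}{1-t/c'}\right)^{n_c-n_{c'}}\equiv1\mod t^q,
\]
so $n_c\equiv n_{c'}$ modulo $q$. Thus $\theta^e$ is congruent to a product of powers of the polynomials $\prod_{c\in\Delta_i}(1-t/c)$. Such a polynomial equals $R_i(s)$ divided by its lowest term. By \eqref{constant}, its coefficients in degrees less than $q$ lie in $k$. So the same is true for $\theta^e$. If $e=p^je'$ with $j<n$ and $p\nmid e'$, the coefficient of $t^{p^j}$ in $\theta^e$ is $e'\lambda^{p^j}$, which is not in $k$.
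\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma'\subset\bA$ be a closed subset of codimension at least $2$ which contains the set in Proposition \ref{basic}(2) and all components of $\Sigma$ that are not hypersurfaces. For $(\lambda,h)$ in a dense open set, the coefficient $h_5$ is good and the curve $s(\Gm)$ avoids $\Sigma'$.

The congruence \eqref{relation} depends only on the exponents modulo $q$. So Lemma \ref{independence} follows from the non-vanishing of finitely many elements of the $k$-algebra generated by $\lambda$, the coefficients of $h$, and the $c^{\pm1}$ for $c\in\Delta$. This algebra is a finitely generated domain. It therefore has a homomorphism to $k$ which keeps these elements non-zero and sends $(\lambda,h)$ into the above open set. From now on, $\lambda$, $h$, $s$ and $\Delta$ denote the specializations. They are defined over $k=\Fbar_p$, the set $\Delta$ consists of the non-zero roots of the $R_i(s)$, and Lemma \ref{independence} remains true.

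By \eqref{untwist}, Proposition \ref{local} applies to $\theta^{-1}*s$. Hence $s$ is good and $Y(K_0)\neq\emptyset$. At $c\in\Gm(k')$, the fiber $Z_{s(c)}$ has a good point, whose image in the quotient lifts to $Y(K_c)$ by Hensel's lemma. At $c=\infty$ the same argument applies to $t^{-N-5}s$, which takes the value $h_5$ there. This proves (1).

Let $g$ and $(z_c)$ be as in (2). If $c\notin\Delta\cup\{0\}$, the equations define a projective model of $Z_s$ over the valuation ring of $K_c$ on which $G$ acts freely. Its quotient by $G$ is proper. So the torsor over any closed point of $Y_{K_c}$ extends to the valuation ring of that point, and its class is represented by a unit. Hence $\ev(z_c)$ is represented by a unit. At $c=0$, Proposition \ref{local} and \eqref{twist} give
\begin{equation}\label{atzero}
\ev(z_0)\in\theta^{-\deg z_0}(1+t^qk'[[t]])\,K_0^{*q}.
\end{equation}
It follows that the order of $g$ is divisible by $q$ at all points outside $\Delta$. After multiplying $g$ by a $q$-th power, we may assume that
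\[
g=\prod_{c\in\Delta}(1-t/c)^{n_c}.
\]
A $q$-th power in $1+tk'[[t]]$ is congruent to $1$ modulo $t^q$. So \eqref{atzero} shows that \eqref{relation} holds with $e=\deg z_0$, and therefore $q$ divides $\deg z_0$.
\end{proof}

\section{Examples over other fields}\label{otherfields}

Let $Y$ be the variety of Theorem \ref{main}. It is defined over $\F(t)$ for some finite field $\F$.

\begin{cor}\label{primefield}
There is an $\O$-acyclic variety $Y'$ over $\F_p(t)$ such that, for every algebraically closed field $k'$ of characteristic $p$, it has points over the completions of $k'(t)$ at all points of $\P^1(k')$, and $I(Y'_{k'(t)})$ is divisible by $q$.
\end{cor}

\begin{proof}
Let $Y'$ be the Weil restriction of $Y$ from $\F(t)$ to $\F_p(t)$. Over $k'(t)$ it is the product of the conjugates of $Y$ under $\Gal(\F/\F_p)$. So it is $\O$-acyclic by the K\"unneth formula, and it has points over all completions. It maps to $Y$ over $k'(t)$, so its index is divisible by $q$.
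\end{proof}

\begin{cor}\label{exact}
There is a finite extension $K'$ of $k(t)$ with $I(Y_{K'})=q$.
\end{cor}

\begin{proof}
Choose a finite Galois extension $L/k(t)$ with $Y(L)\neq\emptyset$, and let $K_1$ be the fixed field of a Sylow $p$-subgroup. Since $I(Y)$ is a power of $p$ and $[K_1:k(t)]$ is prime to $p$, we have $I(Y_{K_1})=I(Y)$. The extension $L/K_1$ is a tower of extensions of degree $p$. At each step the index is unchanged or is divided by $p$. It starts at a multiple of $q$ and ends at $1$, so it takes the value $q$.
\end{proof}

\begin{rem}
The examples lift to characteristic zero. The construction of $Y_s$ makes sense over $\Z$, goodness is an open condition, and Proposition \ref{basic}(3) holds over any field. Lift the coefficients of $s$ to a number field with a prime of residue field $\F$. Extend the corresponding valuation to $\C$, and then to the Gauss valuation of $\C(t)$. The lifted variety has good reduction there, and specialization of $0$-cycles preserves degrees, so its index over $\C(t)$ is divisible by $q$. For $q=r=2$ this gives another proof of the existence of Enriques surfaces of even index over $\C(t)$, due to Ottem and Suzuki \cite{OS}.
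\end{rem}

\section{Failure of the Hasse principle and the Brauer--Manin obstruction}\label{brauer}

By Theorem \ref{main}, the Hasse principle for $0$-cycles of degree one fails on $Y$, and the failure is detected by one $\mu_q$-torsor. Over $\C(t)$, a family of classes in the groups $K_c^*/K_c^{*q}=\Z/q$, almost all zero, comes from a global class as soon as its sum vanishes. So \cite[Theorem A.1]{OS} shows that Theorem \ref{main}(2) has no analogue for an $\O$-acyclic variety over $\C(t)$.

Class field theory turns Theorem \ref{main} into a Brauer--Manin obstruction which survives every extension of the field of constants.

\begin{thm}\label{BM}
Let $\F\subset k$ be any finite field containing $\lambda$, the coefficients of $s$ and the elements of $\Delta$. There is a class $\alpha\in\Br(Y_{\F(t)})[q]$ such that
\[
\sum_v\inv_v\alpha(z_v)=\frac eq\in\Q/\Z
\]
for every family $(z_v)$ of $0$-cycles of degree $e$ over the completions of $\F(t)$.
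\end{thm}

\begin{proof}
The group $\Pi=(1+t\F[[t]])/(1+t^q\F[[t]])$ is finite of exponent $q$. By Lemma \ref{independence}, the element $\theta$ has order $q$ in the quotient of $\Pi$ by the $1-t/c$ for $c\in\Delta$. So there is a homomorphism $\psi\colon\Pi\to\Z/q$ which kills these elements and satisfies $\psi(\theta)=1$.

The ring $\F[t]$ is principal with unit group $\F^*$. Hence $\Pi$ is the quotient of the id\`ele class group of $\F(t)$ by the multiplicative group at $\infty$, the subgroup $\F^*(1+t^q\F[[t]])$ at $0$, and the units at all other places. A uniformizer at $c\in\Delta$ maps to $(1-t/c)^{-1}$. By class field theory, $\psi$ defines an element of $H^1(\F(t),\Z/q)$ which is unramified away from $0$ and locally trivial at the points of $\Delta$. Let $\alpha$ be the Brauer class given by its cup product with the $\mu_q$-torsor $Z_s\to Y$.

Up to a sign independent of $v$, the invariant of $\alpha(z_v)$ is $\psi(\ev(z_v))/q$, where $\ev(z_v)$ is regarded as an id\`ele at $v$. This vanishes for $v\in\Delta$. It also vanishes for $v\notin\Delta\cup\{0\}$, because $\ev(z_v)$ is then represented by a unit. At $v=0$, formula \eqref{atzero} gives $\psi(\ev(z_0))=-e$. Replacing $\alpha$ by $-\alpha$ if necessary, we obtain the statement.
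\end{proof}

\begin{thebibliography}{GHMS}

\bibitem[A]{A} M. F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

\bibitem[BM]{BoM} E. Bombieri and D. Mumford, {\it Enriques' classification of surfaces in char.\ $p$, III}, Invent. Math. {\bf 35} (1976), 197--232.

\bibitem[CTG]{CTG} J.-L. Colliot-Th\'el\`ene and P. Gille, {\it Remarques sur l'approximation faible sur un corps de fonctions d'une variable}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. {\bf 226}, Birkh\"auser, 2004, 121--134.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and T. Szamuely, {\it Autour de la conjecture de Tate \`a coefficients $\Z_\ell$ pour les vari\'et\'es sur les corps finis}, in: The geometry of algebraic cycles, Clay Math. Proc. {\bf 9}, 2010, 83--98.

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, {\it Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. {\bf 161} (2012), 735--801.

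\bibitem[CS]{CS} P. Colmez and J.-P. Serre (eds.), {\it Correspondance Grothendieck--Serre}, Soci\'et\'e Math\'ematique de France, 2001.

\bibitem[FO]{FO} B. L. Feigin and A. V. Odesskii, {\it Vector bundles on elliptic curve and Sklyanin algebras}, arXiv:q-alg/9509021.

\bibitem[GHMS]{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr, {\it Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), 671--692.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, {\it Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf 16} (2003), 57--67.

\bibitem[L]{L} G. Lafon, {\it Une surface d'Enriques sans point sur $\C((t))$}, C. R. Math. Acad. Sci. Paris {\bf 338} (2004), 51--54.

\bibitem[LS]{LS} C. D. Lazda and A. N. Skorobogatov, {\it Dichotomy for the Brauer--Manin obstruction in characteristic $p$}, arXiv:2606.14967.

\bibitem[MR]{MR} V. B. Mehta and A. Ramanathan, {\it Homogeneous bundles in characteristic $p$}, in: Algebraic geometry---open problems, Lecture Notes in Math. {\bf 997}, Springer, 1983, 315--320.

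\bibitem[OS]{OS} J. C. Ottem and F. Suzuki, {\it An $\O$-acyclic variety of even index}, with an appendix by O. Wittenberg, arXiv:2010.06079.

\bibitem[R]{R} M. Raynaud, {\it ``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque {\bf 64} (1979), 87--148.

\bibitem[SS]{SS} F. Scavia and F. Suzuki, {\it Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

\bibitem[Sch]{Sch} C. Schoen, {\it An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. {\bf 311} (1998), 493--500.

\bibitem[St]{St} J. M. Starr, {\it A pencil of Enriques surfaces of index one with no section}, Algebra Number Theory {\bf 3} (2009), 637--652.

\bibitem[V]{V} D. Valloni, {\it Differential forms and Brauer classes in positive characteristic}, arXiv:2412.01785.

\end{thebibliography}

\end{document}
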